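\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}

\begin{document}
\title[A short proof of a higher order Liouville theorem]{A short proof of the Liouville theorem for non-critical higher order Lane-Emden-Hardy equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the Liouville theorem of Dai, Peng and Qin for nonnegative solutions of
\begin{equation*}
(-\Delta)^{m}u(x)=\frac{u^{p}(x)}{|x|^{a}} \qquad \text{in } \R^{n},\qquad 1\leq m<\frac{n}{2}.
\end{equation*}
The main point is that, in the subcritical range, a certain negative lower bound on the logarithmic difference quotients of $|x|^{\frac{n-2m}{2}}u$ along rays improves by itself to the lower bound $0$ (Lemma \ref{gap}). By compactness, this function is then monotone along rays, which contradicts a test function estimate. The proof uses no super poly-harmonic property, linearized equation, Hardy-Littlewood-Sobolev inequality, Pohozaev identity or bootstrap iteration.
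\end{abstract}

\maketitle
{\small {\bf Keywords:} Lane-Emden-Hardy equations; Liouville theorems; Poly-harmonic operators; Emden-Fowler variables; Logarithmic difference quotients.}

\section{Introduction}

This paper revisits the nonexistence of nontrivial solutions to the higher order Lane-Emden-Hardy equation
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{m}u(x)=\dfrac{u^{p}(x)}{|x|^{a}}, & x\in\R^{n}\setminus\{0\},\\[2mm]
u(x)\geq0, & x\in\R^{n},
\end{cases}
\end{equation}
where $u\in C^{2m}(\R^{n}\setminus\{0\})\cap C(\R^{n})$, $m$ is an integer with $1\leq m<\frac{n}{2}$, $a<2m$ and $p>1$. Associated with \eqref{PDE} is the integral equation
\begin{equation}\label{IE}
u(x)=\int_{\R^{n}}\Gamma(x-y)\frac{u^{p}(y)}{|y|^{a}}\,dy,\qquad \Gamma(z):=\frac{c_{n,m}}{|z|^{n-2m}},
\end{equation}
where $c_{n,m}>0$ is the constant that makes $\Gamma$ a fundamental solution of $(-\Delta)^{m}$.

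For $a=0$ and $1<p<\frac{n+2m}{n-2m}$, nonexistence is due to Gidas and Spruck \cite{GS} when $m=1$ (see also Chen and Li \cite{CL}), to Lin \cite{Lin} when $m=2$, and to Wei and Xu \cite{WX} in general. The weights $0\leq a<2m$ were treated by Dai, Peng and Qin \cite{DPQ}. Their proof passes through the super poly-harmonic property, the equation \eqref{IE}, radial symmetry by the integral moving planes of Chen, Li and Ou \cite{CLO}, and a Pohozaev identity.

Later work shortened this route. Dai and Qin \cite{DQ} proved nonexistence for \eqref{IE} by the method of scaling spheres (see also Yang \cite{Y}). Ng\^{o} and Ye \cite{NY} derived \eqref{IE} from \eqref{PDE} without the super poly-harmonic property, using test functions and the representation theory of Caristi, D'Ambrosio and Mitidieri \cite{CDM}. The combination of \cite{NY} and \cite{DQ} is the simplest earlier proof that we know, and the closest to ours. It compares $u$ with its Kelvin transforms in spheres centered at the origin. The difference is estimated through a linearized inequality and the Hardy-Littlewood-Sobolev inequality, first for small spheres and then, after strict positivity has been shown, near a limiting sphere. A bootstrap of lower bounds at infinity completes the argument.

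When $m=1$, there are also the proofs of Reichel and Zou \cite{RZ} by moving spheres and of Garc\'{i}a-Meli\'{a}n \cite{GM} by moving planes in Emden-Fowler variables. These depend on the second order maximum principle. Very recently, Le \cite{Le} adapted the proof of the H\'{e}non-Lane-Emden conjecture in \cite{O} to integral systems that include \eqref{IE}. That method rests on a localized virial identity and a comparison of intervals in the level sets of the sources. It reaches much further than ours, but it is considerably longer.

We prove the following theorem.

\begin{thm}\label{Thm0}
Let $n\geq3$, $1\leq m<\frac{n}{2}$, $-\infty<a<2m$ and $p>1$, and let $u\in C^{2m}(\R^{n}\setminus\{0\})\cap C(\R^{n})$ solve \eqref{PDE}. Suppose that either
\begin{equation*}
\text{i)}\ \ p<\frac{n+2m-2a}{n-2m},\qquad\text{or}\qquad \text{ii)}\ \ a\geq2 \ \text{ and } \ u\in C^{2m-2}(\R^{n}).
\end{equation*}
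Then $u\equiv0$.
\end{thm}

\begin{rem}
Theorem \ref{Thm0} contains the main theorem of \cite{DPQ} (Theorem 1.1 there). Indeed, the solutions in that theorem belong to $C^{2m-2}(\R^{n})$, its range $0\leq a<2$ falls under i), and its range $2\leq a<2m$ falls under ii). Its further hypothesis, that $a\leq2+2p$ or $u(x)=o(|x|^{2})$ at infinity, is not needed. Case i) is already known in this generality \cite{NY}; our contribution is the proof. The results of \cite{DPQ} on bounded domains are applications of the Liouville theorem, and we do not revisit them.
\end{rem}

The idea is as follows. In Emden-Fowler variables, \eqref{IE} takes the form
\begin{equation*}
w=K\ast g,\qquad \log g=\mu t+p\log w,
\end{equation*}
where $K$ is even in $t$ and decreasing in $|t|$, and $\mu>0$ exactly when i) holds. Consider the difference quotients in $t$ with a fixed midpoint. If those of $\log w$ are all at least $-\mu/p$, then those of $g$ are nonnegative, and hence so are those of $w$. Thus the infimum of the quotients of $\log w$ never lies in $[-\mu/p,0)$, and there can be no first midpoint at which they reach $-\mu/p$. This one observation replaces the linearization, both applications of the Hardy-Littlewood-Sobolev inequality and the strict positivity argument in the method of scaling spheres. The bootstrap is also unnecessary, because the estimate used to derive \eqref{IE} already gives the final contradiction.

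\begin{rem}
We have not found this gap argument in the literature. The other ingredients are known, and we prove each of them in the form needed. Lemma \ref{rep} follows Ng\^{o} and Ye \cite{NY}, and goes back to Mitidieri and Pohozaev \cite{MP} and to \cite{CDM}. Reflection in $t$ is inversion in a sphere centered at the origin, and the plan of deducing monotonicity along rays from such reflections comes from \cite{RZ,BM,GM,DQ}. Identity \eqref{reflect} is the cylindrical form of the reflection identities in \cite{CLO,Li}. Bounds like those of Lemma \ref{ends} are used in \cite{LZ,Li} to start the moving spheres.
\end{rem}

Section 2 contains the whole proof. In Subsection 2.1 we obtain a decay estimate and the integral equation. Case ii) is settled in Subsection 2.2, and case i) in Subsection 2.3.

\section{Proof of Theorem \ref{Thm0}}

We argue by contradiction, and assume throughout that $u\not\equiv0$ solves \eqref{PDE}. Set
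\begin{equation*}
f(x):=\frac{u^{p}(x)}{|x|^{a}},\qquad \kappa:=\frac{n-2m}{2}>0,\qquad \theta:=\frac{2m-a}{p-1}>0.
\end{equation*}
We write $B_{R}:=B_{R}(0)$ and $A_{R}:=B_{2R}\setminus B_{R}$. The letters $c$ and $C$ stand for positive constants, which are allowed to depend on $n$, $m$, $a$, $p$ and $u$.

\subsection{Decay estimate and the integral equation}

Fix a radially nonincreasing function $\eta\in C_{c}^{\infty}(B_{2})$ with $\eta=1$ in $B_{1}$, and an integer $k\geq\frac{2mp}{p-1}$. Let $\phi_{R}(x):=\eta^{k}(x/R)$. The derivatives of $\phi_{R}$ vanish outside $A_{R}$, and since $k-2m\geq k/p$,
\begin{equation}\label{cutoff}
|\Delta^{m}\phi_{R}|\leq CR^{-2m}\phi_{R}^{1/p}.
\end{equation}
Test \eqref{PDE} with $\phi_{R}-\phi_{\varepsilon}\in C_{c}^{\infty}(\R^{n}\setminus\{0\})$ and let $\varepsilon\to0$. As $u$ is bounded near the origin, the two terms containing $\phi_{\varepsilon}$ are $O(\varepsilon^{n-a})$ and $O(\varepsilon^{n-2m})$. Hence
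\begin{equation}\label{test}
\int_{\R^{n}}f\phi_{R}\,dx=\int_{\R^{n}}u\,(-\Delta)^{m}\phi_{R}\,dx\qquad\text{for all } R>0.
\end{equation}

\begin{lem}\label{rep}
We have
\begin{equation}\label{decay}
R^{-n}\int_{A_{R}}u\,dx\leq CR^{-\theta}\qquad\text{for all } R>0,
\end{equation}
and \eqref{IE} holds at every $x\neq0$.
\end{lem}

\begin{proof}
Let $N(R):=R^{a-n}\int_{\R^{n}}f\phi_{R}\,dx<\infty$. By \eqref{cutoff}, \eqref{test} and H\"{o}lder's inequality,
\begin{equation*}
N(R)\leq CR^{a-2m}\Big(R^{-n}\int_{A_{R}}u^{p}\phi_{R}\,dx\Big)^{1/p}\leq CR^{a-2m}N(R)^{1/p},
\end{equation*}
so $N(R)^{1/p}\leq CR^{-\theta}$. Since $\phi_{2R}=1$ on $A_{R}$, H\"{o}lder's inequality bounds the left side of \eqref{decay} by $CN(2R)^{1/p}$. This proves \eqref{decay}.

Now fix $x\neq0$, and take $\varepsilon\in(0,1)$ and $R$ with $4\varepsilon<|x|<R/2$. The function $\zeta:=\phi_{R}-\phi_{\varepsilon}$ equals $1$ near $x$. By the Leibniz rule,
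\begin{equation*}
(-\Delta)^{m}\big(\zeta\,\Gamma(x-\cdot)\big)=\delta_{x}+E
\end{equation*}
in the sense of distributions, where $E$ is smooth, $|E|\leq C|x|^{-2\kappa}\varepsilon^{-2m}$ on $A_{\varepsilon}$, $|E|\leq CR^{-n}$ on $A_{R}$, and $E=0$ elsewhere. We apply this identity to $u$, which is $C^{2m}$ near the support of $\zeta$. Using \eqref{decay}, we get
\begin{equation*}
\Big|\int_{\R^{n}}\zeta(y)\Gamma(x-y)f(y)\,dy-u(x)\Big|\leq C|x|^{-2\kappa}\varepsilon^{n-2m}+CR^{-\theta}.
\end{equation*}
Let $\varepsilon\to0$ and $R\to\infty$. Then \eqref{IE} follows by monotone convergence.
\end{proof}

\begin{lem}\label{ends}
We have
\begin{equation}\label{lower}
u(x)\geq c(1+|x|)^{-2\kappa}\qquad\text{for all } x\in\R^{n},
\end{equation}
and $|x|\,|\nabla u(x)|\to0$ as $x\to0$.
\end{lem}

\begin{proof}
Since $|x-y|\leq(1+|x|)(1+|y|)$, equation \eqref{IE} gives, for $x\neq0$,
\begin{equation*}
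u(x)\geq c_{n,m}\,I\,(1+|x|)^{-2\kappa},\qquad I:=\int_{\R^{n}}(1+|y|)^{-2\kappa}f(y)\,dy>0.
\end{equation*}
Thus $I<\infty$ and \eqref{lower} holds, the case $x=0$ following by continuity.

The second claim is obvious if $u\in C^{1}(\R^{n})$. In general, fix $0<\gamma<\min\{1,2m-a\}$, so that $f(y)\leq C|y|^{\gamma-2m}$ in $B_{1}$. We may differentiate \eqref{IE} at $x\neq0$, because $\nabla\Gamma$ is locally integrable, $f$ is bounded near $x$, and $I<\infty$. Splitting the integral at $|y|=1$, we find for $0<|x|<\frac12$ that
\begin{equation*}
|\nabla u(x)|\leq C\int_{\R^{n}}\frac{|y|^{\gamma-2m}}{|x-y|^{n-2m+1}}\,dy+CI.
\end{equation*}
The last integral converges, and by scaling it equals $C|x|^{\gamma-1}$. The claim follows.
\end{proof}

\subsection{Nonexistence under assumption ii)}

In this case $v:=(-\Delta)^{m-1}u$ is continuous in $\R^{n}$. We use \eqref{lower}, integrate by parts in \eqref{test}, and note that $\int\Delta\phi_{R}\,dx=0$. This gives, as $R\to0$,
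\begin{equation*}
cR^{n-a}\leq\int_{\R^{n}}f\phi_{R}\,dx=\int_{A_{R}}\big(v-v(0)\big)(-\Delta\phi_{R})\,dx=o(R^{n-2}),
\end{equation*}
which is impossible for $a\geq2$.

\subsection{Monotonicity along rays and nonexistence under assumption i)}

Assumption i) says precisely that
\begin{equation}\label{mu}
\mu:=n-a-(p+1)\kappa=(p-1)(\theta-\kappa)>0.
\end{equation}
For $t\in\R$ and $\omega\in\Sn$, define
\begin{equation*}
w(t,\omega):=e^{\kappa t}u(e^{t}\omega),\qquad g(t,\omega):=e^{\mu t}w^{p}(t,\omega).
\end{equation*}
Both functions are positive by \eqref{lower}. In view of the identity $|e^{t}\omega-e^{s}\sigma|^{2}=e^{t+s}\big(2\cosh(t-s)-2\,\omega\cdot\sigma\big)$, the substitution $y=e^{s}\sigma$ turns \eqref{IE} into
\begin{equation}\label{cyl}
w(t,\omega)=\int_{\Sn}\int_{\R}K(t-s)\,g(s,\sigma)\,ds\,d\sigma,
\end{equation}
where $K(t):=c_{n,m}(2\cosh t-2\,\omega\cdot\sigma)^{-\kappa}$. We suppress the dependence of $K$ on $\omega$ and $\sigma$. All that matters is that $K$ is positive, even in $t$ and decreasing in $|t|$.

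For $(\lambda,h,\omega)\in\R\times[0,\infty)\times\Sn$, let
\begin{equation}\label{Q}
Q(\lambda,h,\omega):=\frac12\int_{-1}^{1}(\partial_{t}\log w)(\lambda+rh,\omega)\,dr.
\end{equation}
This logarithmic difference quotient is continuous, up to and including $h=0$, and it satisfies
\begin{equation}\label{ratio}
\frac{w(\lambda+h,\omega)}{w(\lambda-h,\omega)}=e^{2hQ(\lambda,h,\omega)},\qquad
\frac{g(\lambda+h,\omega)}{g(\lambda-h,\omega)}=e^{2h(\mu+pQ(\lambda,h,\omega))}.
\end{equation}

\begin{lem}\label{gap}
Fix $\lambda\in\R$. If $Q(\lambda,\cdot,\cdot)\geq-\mu/p$ on $[0,\infty)\times\Sn$, then $Q(\lambda,\cdot,\cdot)\geq0$ on $[0,\infty)\times\Sn$.
\end{lem}

\begin{proof}
Let $h>0$. Splitting the integral in \eqref{cyl} at $s=\lambda$ and using that $K$ is even, we obtain
\begin{multline}\label{reflect}
w(\lambda+h,\omega)-w(\lambda-h,\omega)\\
=\int_{\Sn}\int_{0}^{\infty}\big[K(h-s)-K(h+s)\big]\big[g(\lambda+s,\sigma)-g(\lambda-s,\sigma)\big]\,ds\,d\sigma.
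\end{multline}
Each of the four products here is integrable, by \eqref{cyl} at $t=\lambda\pm h$. The first bracket is nonnegative since $|h-s|\leq h+s$. The second is nonnegative by \eqref{ratio} and the hypothesis. Hence $Q(\lambda,h,\omega)\geq0$, again by \eqref{ratio}. The case $h=0$ follows by continuity.
\end{proof}

\begin{thm}\label{mono}
The function $w$ is nondecreasing in $t$.
\end{thm}

\begin{proof}
By Lemma \ref{gap}, it is enough to show that the closed set
\begin{equation*}
Z:=\big\{(\lambda,h,\omega)\in\R\times[0,\infty)\times\Sn \,:\, Q(\lambda,h,\omega)\leq-\mu/p\big\}
\end{equation*}
is empty. If it is not, choose $\Lambda$ such that $Z_{\Lambda}:=Z\cap\{\lambda\leq\Lambda\}\neq\emptyset$.

\emph{Step 1. The set $Z_{\Lambda}$ is compact.} Let $M:=\max_{|x|\leq e^{\Lambda}}u$. For $(\lambda,h,\omega)\in Z_{\Lambda}$, \eqref{ratio} and \eqref{lower} give
\begin{equation*}
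e^{-2h\mu/p}\geq\frac{e^{2\kappa h}\,u(e^{\lambda+h}\omega)}{u(e^{\lambda-h}\omega)}\geq\frac{c}{M}\big(e^{-h}+e^{\lambda}\big)^{-2\kappa}\geq\frac{c}{M}\big(1+e^{\Lambda}\big)^{-2\kappa}.
\end{equation*}
As $\mu>0$, there is $H<\infty$ such that $h\leq H$ on $Z_{\Lambda}$. Next, by Lemma \ref{ends}, there is $t_{0}\in\R$ such that
\begin{equation*}
\partial_{t}\log w(t,\omega)=\kappa+\frac{x\cdot\nabla u(x)}{u(x)}\bigg|_{x=e^{t}\omega}>0\qquad\text{for all } t\leq t_{0},\ \omega\in\Sn.
\end{equation*}
By \eqref{Q}, this forces $\lambda+h>t_{0}$ on $Z$. Therefore the closed set $Z_{\Lambda}$ is contained in $[t_{0}-H,\Lambda]\times[0,H]\times\Sn$.

\emph{Step 2. The point with the least $\lambda$.} Choose $(\lambda_{0},h_{0},\omega_{0})\in Z_{\Lambda}$ with $\lambda_{0}$ minimal. Then $Q>-\mu/p$ whenever $\lambda<\lambda_{0}$, so $Q(\lambda_{0},\cdot,\cdot)\geq-\mu/p$ by continuity. Lemma \ref{gap} now yields
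\begin{equation*}
0\leq Q(\lambda_{0},h_{0},\omega_{0})\leq-\mu/p<0.
\end{equation*}
This contradiction shows that $Z=\emptyset$.
\end{proof}

By Theorem \ref{mono}, $w(t,\omega)\geq\min_{\Sn}u>0$ for $t\geq0$, that is, $u(x)\geq c|x|^{-\kappa}$ for $|x|\geq1$. Inserting this in \eqref{decay}, we get
\begin{equation*}
cR^{-\kappa}\leq CR^{-\theta}\qquad\text{for all } R\geq1.
\end{equation*}
Since $\theta>\kappa$ by \eqref{mu}, this fails for large $R$. Hence $u\equiv0$ under assumption i) as well, and Theorem \ref{Thm0} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BM} J. Busca and R. Man\'{a}sevich, {\it A Liouville-type theorem for Lane-Emden systems}, Indiana Univ. Math. J., \textbf{51} (2002), 37-51.

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, {\it Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math., \textbf{76} (2008), 27-67.

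\bibitem{CL} W. Chen and C. Li, {\it Classification of solutions of some nonlinear elliptic equations}, Duke Math. J., \textbf{63} (1991), 615-622.

\bibitem{CLO} W. Chen, C. Li and B. Ou, {\it Classification of solutions for an integral equation}, Comm. Pure Appl. Math., \textbf{59} (2006), 330-343.

\bibitem{DPQ} W. Dai, S. Peng and G. Qin, {\it Liouville type theorems, a priori estimates and existence of solutions for non-critical higher order Lane-Emden-Hardy equations}, arXiv preprint, August 2018.

\bibitem{DQ} W. Dai and G. Qin, {\it Liouville type theorems for fractional and higher order H\'{e}non-Hardy type equations via the method of scaling spheres}, Int. Math. Res. Not. IMRN, 2023; arXiv: 1810.02752.

\bibitem{GM} J. Garc\'{i}a-Meli\'{a}n, {\it Nonexistence of positive solutions for H\'{e}non equation}, preprint, arXiv: 1703.04353.

\bibitem{GS} B. Gidas and J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math., \textbf{34} (1981), 525-598.

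\bibitem{Le} P. Le, {\it The polyharmonic H\'{e}non-Lane-Emden conjecture}, preprint, arXiv: 2611.02448.

\bibitem{Li} Y. Y. Li, {\it Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc., \textbf{6} (2004), 153-180.

\bibitem{LZ} Y. Y. Li and L. Zhang, {\it Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math., \textbf{90} (2003), 27-87.

\bibitem{Lin} C.-S. Lin, {\it A classification of solutions of a conformally invariant fourth order equation in $\mathbb{R}^{n}$}, Comment. Math. Helv., \textbf{73} (1998), 206-231.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, {\it A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities}, Tr. Mat. Inst. Steklova, \textbf{234} (2001), 1-384.

\bibitem{NY} Q. A. Ng\^{o} and D. Ye, {\it Existence and non-existence results for the higher order Hardy-H\'{e}non equations revisited}, J. Math. Pures Appl., \textbf{163} (2022), 265-298; arXiv: 2007.09652.

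\bibitem{O} OpenAI, {\it The subcritical H\'{e}non-Lane-Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{RZ} W. Reichel and H. Zou, {\it Non-existence results for semilinear cooperative elliptic systems via moving spheres}, J. Diff. Equations, \textbf{161} (2000), 219-243.

\bibitem{WX} J. Wei and X. Xu, {\it Classification of solutions of higher order conformally invariant equations}, Math. Ann., \textbf{313} (1999), 207-228.

\bibitem{Y} H. Yang, {\it Liouville-type theorems, radial symmetry and integral representation of solutions to Hardy-H\'{e}non equations involving higher order fractional Laplacians}, preprint, arXiv: 2109.09441.

\end{thebibliography}
\end{document}
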